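# Kable's multiplicity one conjecture for the tensor product of exceptional representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ and θ′ be exceptional representations of the metaplectic double cover of GL(n) over a non-archimedean local field of characteristic not 2. We prove Kable's conjecture that π⊗θ⊗θ′ carries at most one invariant linear form, up to scalars, for every irreducible π. The bound holds more generally for standard modules, and for these we determine the exact multiplicity. In characteristic zero we also classify the irreducible unitary quotients of θ⊗θ′.

## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic not 2. Put $G_n=GL_n(F)$ and $\nu=|\det|$. Let $\tilde G_n$ be the Kazhdan–Patterson double cover with twisting parameter $c=0$, and let $\theta,\theta'$ be exceptional representations of $\tilde G_n$ in the sense of [KP]. Then $\theta\otimes\theta'$ is a representation of $G_n$. We study
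$$\mathrm{Tri}(\pi;\theta,\theta')=\mathrm{Hom}_{G_n}(\pi\otimes\theta\otimes\theta',\mathbb C).$$
This is the local counterpart of the Bump–Ginzburg period, which detects the pole of the symmetric square $L$-function [BG]. Kable [Kab] conjectured that its dimension is at most one for every irreducible $\pi$.

### Previous results

- Savin [Sa] treated irreducible quotients of principal series of $G_3$.
- Kable [Kab] proved the conjecture in low rank, for cuspidal representations, and for principal series in general position.
- Yamana [Ya] proved it for all irreducible unitary representations, with $\theta,\theta'$ normalized as below. He also treats twisted exceptional representations, which we do not consider.
- On existence, Kaplan completed the spherical case [Kap1] and classified the irreducible generic representations carrying a nonzero form [Kap2]. The square-integrable case is also in [Ya]. Kaplan and Yamana [KY] solved the global problem for the discrete spectrum and constructed local forms on a family of induced representations.

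To my knowledge, the conjecture has remained open for general non-unitary representations, even generic ones.

### New results

**Theorem A.** *If $\pi$ is an irreducible representation or a standard module of $G_n$, then $\dim \mathrm{Tri}(\pi;\theta,\theta')\le 1$.*

Every exceptional representation is a character twist of a *normalized* one (§3), so we assume from now on that $\theta,\theta'$ are normalized. Call $\pi$ *distinguished* if $\mathrm{Tri}(\pi;\theta,\theta')\neq0$ for some such pair. For even $n$ there is only one pair.

We identify segments with essentially square-integrable representations. A multisegment $\mathfrak m$ has a standard module $S(\mathfrak m)$ with Langlands quotient $L(\mathfrak m)$. Call $\mathfrak m$ *paired* if it is a sum of distinguished segments and of pairs $\Delta+\Delta^\vee$. Call it *orthogonal* if its Langlands parameter preserves a nondegenerate symmetric bilinear form.

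**Theorem B.** *The dimension of $\mathrm{Tri}(S(\mathfrak m);\theta,\theta')$ is one if $\mathfrak m$ is paired and, when $n$ is odd, the centre acts trivially on $S(\mathfrak m)\otimes\theta\otimes\theta'$. Otherwise it is zero.*

*If $\operatorname{char}F=0$, then $\mathfrak m$ is paired if and only if it is orthogonal. In particular, every irreducible quotient of $\theta\otimes\theta'$ then has an orthogonal parameter and is self-dual.*

Put $u(\Delta,k)=L(\nu^{(k-1)/2}\Delta+\dots+\nu^{(1-k)/2}\Delta)$. By Tadić [Ta], every irreducible unitary representation has the form
$$\pi=\prod_{k\ge1}\ \prod_{\Delta\in\mathfrak m_k}u(\Delta,k),\tag{1}$$
where each $\mathfrak m_k$ is empty or is the multisegment of a generic unitary representation.

**Theorem C.** *Let $\operatorname{char}F=0$. The representation (1) is distinguished if and only if every $\mathfrak m_k$ is orthogonal.*

### Method

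We follow Matringe's approach to linear periods [Ma, §3]. He restricts to the mirabolic subgroup and shows that the period descends through the functor $\Phi^+$ to a period of the same kind in lower rank. He then runs the induction over possibly reducible products of segments ordered by their ends.

We use mirabolic descent three times: to bound multiplicities, to compute twisted Jacquet modules, and to show that distinction is a closed condition in families.

Derivatives were applied to exceptional representations in [BG, Kab, Ya], and Proposition 4.1 is a form of the recursion used there. The twisted Jacquet modules in §5 were first computed in [Kap2]; we rederive them in the form we need. Gurevich [Gu] used an ordering by ends to prove uniqueness of Galois periods on standard modules without repeated segments. We also use his method for passing from standard modules to ladder representations.

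Two further ideas give the general theorem.

1. We replace $\theta$ by a sum $\Omega_n$ of exceptional representations whose tensor square factors exactly over Levi subgroups. This yields a geometric lemma with no loss of multiplicity.
2. We remove all segments with the same real endpoints at once. At most one term of the geometric lemma then survives, even when segments are repeated.

## 2. Notation and standard facts

All representations are smooth and complex. For a composition $\alpha$ of $n$, let $Q_\alpha=M_\alpha N_\alpha$ be the standard parabolic subgroup, with modulus $\delta_\alpha$. Blocks of size zero are allowed.

We write $V_H$ and $V_{H,\varphi}$ for unnormalized coinvariants, and $\mathrm{ind}$ for unnormalized compact induction. Normalized parabolic induction is $i$ or $\times$, and the normalized Jacquet functor is $r$. Fix a nontrivial character $\psi$ of $F$. Unipotent subgroups lift uniquely to the cover, and the next two facts hold on covers as well.

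**(F1) Frobenius reciprocity** [BZ1, 2.29]. Suppose $\mathrm{ind}_H^G\delta$ is the space of compactly supported smooth densities on $H\backslash G$. Then there is a natural isomorphism
$$(V\otimes \mathrm{ind}_H^GW)_G\cong(\delta^{-1}V\otimes W)_H.$$
In particular, $(V\otimes i(W))_G\cong(r(V)\otimes W)_M$.

**(F2) Fourier expansion** [BZ1, §§2, 5]. Let $N$ be a vector group. A representation $V$ of $H\ltimes N$ is the space of compactly supported sections of an $H$-equivariant sheaf on the dual of $N$, with stalks $V_{N,\varphi}$. If the support is a finite union of orbits, $V$ has a filtration with one piece $\mathrm{ind}_{H_\varphi}^H V_{N,\varphi}$ for each orbit. Open orbits give subrepresentations and closed orbits give quotients. If all stalks with $\varphi\ne1$ vanish, then $N$ acts trivially.

**(F3) Derivatives** [BZ2, §3]. Let $P_n=G_{n-1}U_n$ be the mirabolic subgroup, where $U_n=N_{(n-1,1)}$. Put $\Psi^+\sigma=\nu^{1/2}\sigma$, with $U_n$ acting trivially. Put
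$$\Phi^+\tau=\mathrm{ind}_{P_{n-1}U_n}^{P_n}(\nu^{1/2}\tau\otimes\psi),\qquad \psi(u)=\psi(u_{n-1,n}).$$
For this induction, $\delta=\nu$ in (F1). Every representation $\pi$ of $G_n$ has a natural $P_n$-filtration with pieces $(\Phi^+)^{k-1}\Psi^+\pi^{(k)}$, for $1\le k\le n$.

**(F4) Segments** [BZ2, Ze]. The *exponent* of a cuspidal representation $\rho$ is the real number $e$ such that $\nu^{-e}\rho$ is unitary. The *interval* $[a,b]$ of a segment records its smallest and largest exponents. The dual segment has interval $[-b,-a]$. A segment is unitary exactly when $a=-b$.

A *cut* divides $\Delta$ into a top part $\Delta^{\rm top}$, with the larger exponents, and a bottom part $\Delta^{\rm bot}$. It is *proper* if both parts are nonempty. The module $r_{(k,l)}(\prod\Delta_i)$ has a filtration with pieces
$$\prod\Delta_i^{\rm top}\boxtimes\prod\Delta_i^{\rm bot},$$
one for each choice of cuts with total degrees $(k,l)$. The $l$-th derivative has a filtration by the corresponding products $\prod\Delta_i^{\rm top}$.

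The module $S(\mathfrak m)$ is the product of the segments of $\mathfrak m$ in any order in which the upper ends are non-increasing. One may equally order by midpoints. A product of segments with a common upper end, or a common lower end, is irreducible, since no two of them are linked.

## 3. The representations $\Omega_n$

Put $A=F^\times/F^{\times2}$ and $d=|A|$, and let $(\,,\,)$ be the Hilbert symbol. We regard characters $\eta$ of $A$ as characters of $G_n$ through $\det$.

We use the block-compatible cocycle of [BLS]. The preimage of a diagonal block $G_k$ is $\tilde G_k$, and $\tilde G_1$ is split. Lifts of elements $g,h$ in different blocks have commutator $(\det g,\det h)$. The standard section splits the cover over the group $T^2$ of squares in the diagonal torus $T$.

Let $\mathcal X_n$ be the set of irreducible genuine representations of $\tilde T$ that are trivial on $T^2$. They have dimension $d^{\lfloor n/2\rfloor}$. For even $n$ there is only one. For odd $n$ they are determined by the action of the centre of $\tilde G_n$, and the twists by $\eta$ permute them simply transitively.

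Let $B=TN$ be the Borel subgroup. We use two known results.

**(E1)** [KP, Theorem I.2.9; Kab, Theorem 5.1]. For $\xi\in\mathcal X_n$, the representation $i(\delta_B^{1/4}\xi)$ has a unique irreducible quotient $\theta$. These are the normalized exceptional representations. One has $\theta_N\cong\delta_B^{1/4}\xi$, and every Jacquet module $\theta_{N_\alpha}$ is irreducible.

**(E2)** The space of $\psi$-Whittaker functionals on $\theta$ has dimension one for $n=2$ [GPS], and is zero for $n\ge3$. The vanishing is in [KP] for odd residual characteristic and in [FKS, Kap2, Ya] in general.

Fix a normalized exceptional representation $\theta_n$. Let $G_n$ act on the space $\mathbb C[A]$ of functions on $A$ by translation by the determinant. Define
$$\Omega_n=(\theta_n\otimes\mathbb C[A])^{\oplus d^{\lfloor (n-1)/2\rfloor}}\quad(n\geq1),\qquad \Omega_0=\mathbb C,\qquad\Theta_n=\Omega_n\otimes\Omega_n .$$
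Then $\dim(\Omega_n)_N=d^n$.

For $x\in A$, let $J_x$ be multiplication by the function $(x,\cdot)$ on $\mathbb C[A]$. On $\Omega_0$ let $J_x=1$. This defines an action of $A$ on $\Omega_n$ satisfying
$$J_x\,\Omega_n(\tilde g)=(x,\det g)\,\Omega_n(\tilde g)\,J_x .\tag{2}$$
In particular, $\eta\Omega_n\cong\Omega_n$ and $\eta\Theta_n\cong\Theta_n$.

For $\alpha=(n_1,\dots,n_t)$, define a representation $\Omega_\alpha$ of $\tilde M_\alpha$ on $\Omega_{n_1}\otimes\dots\otimes\Omega_{n_t}$. An element $\tilde g$ of the $i$-th block acts by
$$J_{\det g}\otimes\dots\otimes J_{\det g}\otimes\Omega_{n_i}(\tilde g)\otimes1\otimes\dots\otimes1.$$
By (2), these operators satisfy the required commutation relations. Applying $J_x$ in a single factor shows that $\Omega_\alpha$ is invariant under a quadratic twist of any single block.

**Lemma 3.1.** *We have $(\Omega_n)_{N_\alpha}\cong\delta_\alpha^{1/4}\Omega_\alpha$ and $\Omega_n^\vee\cong\Omega_n$.*

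*Proof.* Put $M=M_\alpha$ and $\epsilon=\delta_{B\cap M}^{-1/4}$. In this proof, $i$ and $r$ refer to $B\cap M$.

Let $W$ be an irreducible genuine representation of $\tilde M$ such that $r(W)\ne0$ and $T^2$ acts on $r(W)$ by $\epsilon$. Then $W$ embeds in $i(\epsilon\xi)$ for some $\xi\in\mathcal X_n$. The Jacquet module of $i(\epsilon\xi)$ is glued from the Weyl conjugates of $\epsilon\xi$. Since $\epsilon$ is regular, $T^2$ acts by $\epsilon$ on only one of them. Hence $r(W)=\epsilon\xi$, and $W$ is the unique irreducible subrepresentation of $i(\epsilon\xi)$. A finite direct sum of such representations $W$ is therefore determined by its Jacquet module.

By (E1), $\delta_\alpha^{-1/4}(\Omega_n)_{N_\alpha}$ is such a sum. To see that $\Omega_\alpha$ is too, restrict it to the finite-index normal subgroup on which every block has square determinant. There it is the ordinary tensor product of the restrictions of the $\Omega_{n_i}$. This restriction is semisimple, and each constituent has a nonzero Jacquet module on which $T^2$ acts by $\epsilon$. The same then holds for $\Omega_\alpha$.

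Both Jacquet modules have dimension $d^n$ and are invariant under all twists $\eta$. These twists are transitive on $\mathcal X_n$, so the Jacquet modules agree. This proves the first assertion.

For the second, $\theta_n^\vee$ embeds in some $i(\delta_B^{-1/4}\xi^\vee)$. By the case $M=G_n$ above, it is normalized exceptional. It is thus a quadratic twist of $\theta_n$. ∎

**Lemma 3.2.** *For $n\ge2$, the group $U_{n-1}$ acts trivially on $(\Omega_n)_{U_n,\psi}$. As a representation of $\tilde G_{n-2}$, this space is $\nu^{1/2}\Omega_{n-2}^{\oplus d}$.*

*Proof.* By Lemma 3.1, the space of $\Omega_n^{(k)}$ is $\Omega_{n-k}$ tensored with the Whittaker coinvariants of $\Omega_k$. By (E2), it vanishes for $k\ge3$. If $U_{n-1}$ acted nontrivially on $(\Omega_n)_{U_n,\psi}$, repeated use of (F2) would give a nonzero derivative of order at least 3.

So the space in question is obtained from $\delta_{(n-2,2)}^{1/4}\Omega_{(n-2,2)}$ by taking Whittaker coinvariants in the second block. Those of $\Omega_2=\theta_2^{\oplus d}$ have dimension $d$. Finally, $\delta_{(n-2,2)}=\nu^2$ on $G_{n-2}$. ∎

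For a representation $\pi$ of $G_n$, put
$$C_n(\pi)=(\pi\otimes\Theta_n)_{G_n},\qquad m(\pi)=d^{-n}\dim C_n(\pi).$$
For $n=0$ this gives $m(\pi)=\dim\pi$. For $n\ge1$, expanding the definition of $\Omega_n$ gives
$$m(\pi)=\sum_{\theta'}\dim\mathrm{Tri}(\pi;\theta_n,\theta'),\tag{3}$$
where $\theta'$ runs over the normalized exceptional representations. There is one term for even $n$. For odd $n$ there are $d$ terms, and if $\pi$ has a central character, only a term with matching central character can contribute.

Thus $\pi$ is distinguished if and only if $m(\pi)>0$. Since $C_n$ is right exact, $m$ is subadditive in filtrations and does not increase on passing to a quotient.

Square scalars act trivially on $\Theta_n$. Hence the central character of a distinguished representation, if it has one, is unitary. In particular, distinguished segments are unitary.

## 4. Mirabolic descent

Extend $\Omega_{n-1}$ to $\tilde P_n$ by letting $U_n$ act trivially. For a representation $\tau$ of $P_n$, put
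$$D_n(\tau)=(\tau\otimes\Omega_n\otimes\nu^{-1/4}\Omega_{n-1})_{P_n}.$$

**Proposition 4.1.** *The following maps exist and are natural in $\sigma$, $\tau$ and $\pi$:*

1. *an isomorphism $D_n(\Psi^+\sigma)\cong C_{n-1}(\nu^{1/2}\sigma)^{\oplus d}$, for $n\ge1$;*
2. *an isomorphism $D_n(\Phi^+\tau)\cong D_{n-1}(\tau)^{\oplus d}$, for $n\ge2$;*
3. *a surjection $D_n(\pi|_{P_n})^{\oplus d}\to C_n(\pi)^{\oplus d}$, for $n\ge1$.*

*Proof.* For the first map, Lemma 3.1 gives $(\Omega_n)_{U_n}\cong\nu^{1/4}\Omega_{n-1}^{\oplus d}$ on $\tilde G_{n-1}$. The isomorphism follows.

For the second, (F1) gives
$$D_n(\Phi^+\tau)\cong\big(\nu^{-1/2}\tau\otimes(\Omega_n)_{U_n,\psi^{-1}}\otimes\nu^{-1/4}\Omega_{n-1}\big)_{P_{n-1}}.$$
By Lemma 3.2 for $\psi^{-1}$, this is the sum of $d$ copies of
$$(\tau\otimes\Omega_{n-1}\otimes\nu^{-1/4}\Omega_{n-2})_{P_{n-1}}=D_{n-1}(\tau).$$

For the third, let $\alpha=(n-1,1)$. The natural map $\Omega_n\to\mathrm{ind}_{\tilde Q_\alpha}^{\tilde G_n}(\delta_\alpha^{1/4}\Omega_\alpha)$ is injective, because every irreducible summand of $\Omega_n$ has a nonzero Jacquet module. Dualizing shows that $\Omega_n$ is a quotient of $\mathrm{ind}(\delta_\alpha^{3/4}\Omega_\alpha^\vee)$. Put
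$$Y=(\pi\otimes\Omega_n\otimes\delta_\alpha^{-1/4}\Omega_\alpha^\vee)_{P_n}\cong D_n(\pi)^{\oplus d}.$$
The group $Q_\alpha/P_n=F^\times$ acts on $Y$. By (F1), $C_n(\pi)$ is a quotient of $Y_{F^\times}$.

Now $Y$ surjects onto $Y_{F^{\times2}}=\bigoplus_\eta(\eta Y)_{F^\times}$. Each of these $d$ summands is naturally isomorphic to $Y_{F^\times}$, because $\Omega_\alpha$ is invariant under quadratic twists of its last block. ∎

Combining this with (F3) gives, for $n\ge1$,
$$m(\pi)\le\sum_{k=1}^n m(\nu^{1/2}\pi^{(k)}).\tag{4}$$
By induction, $m$ is finite on representations of finite length. We also recover the following known case.

**Corollary 4.2.** *If $\pi$ is a product of unitary segments, then $m(\pi)\le1$.*

*Proof.* Nonempty top parts of unitary segments have nonnegative midpoints. So for $k<n$, every piece of $\nu^{1/2}\pi^{(k)}$ in (F4) has a non-unitary central character. Only $\pi^{(n)}=\mathbb C$ contributes to (4). ∎

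**Corollary 4.3.** *Let $\pi_1,\dots,\pi_t$ have finite length, and let $q$ be the order of the residue field. The set of $(q^{-s_1},\dots,q^{-s_t})$ for which $\prod\nu^{s_i}\pi_i$ is distinguished is Zariski closed in $(\mathbb C^\times)^t$.*

*Proof.* Let $\underline\pi_i=\pi_i\otimes\mathbb C[X_i^{\pm1}]$, where $g$ acts on the second factor by $X_i^{\mathrm{val}\det g}$. Put $\Pi=\prod\underline\pi_i$ and $R=\mathbb C[X_1^{\pm1},\dots,X_t^{\pm1}]$. The fibres of the $R$-module $C_n(\Pi)$ are the spaces $C_n(\prod\nu^{s_i}\pi_i)$. By Nakayama's lemma, it suffices to show that $C_n(\Pi)$ is finitely generated.

We induct on $n$, the case $n=0$ being clear. The maps in Proposition 4.1 and (F3) are natural, hence $R$-linear. So it suffices to treat $C_{n-k}(\nu^{1/2}\Pi^{(k)})$ for $k\ge1$. By the Leibniz rule [BZ2, §4], which is also natural, $\nu^{1/2}\Pi^{(k)}$ has a finite filtration by modules of the same form as $\Pi$. The induction hypothesis applies to these. ∎

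## 5. A geometric lemma for $\Theta_n$

For a vector $v$ and a linear form $\lambda$ with $\lambda(v)=0$, write $t(v,\lambda)=1+v\otimes\lambda$. The characters of $U_n$ are
$$t(v,e_n^*)\mapsto\psi(\lambda(v)),\qquad\lambda\in(F^{n-1})^*.$$
Let $\Omega[\lambda]$ be the corresponding coinvariants of $\Omega_n$. Conjugating Lemma 3.2 gives:

> **(∗)** If $\lambda\neq0$, $v\in F^{n-1}$ and $\lambda(v)=0$, then $t(v,\lambda)$ acts trivially on $\Omega[\lambda]$.

We need one more descent step. Let $R=N_\alpha$, where the last block of $\alpha$ has size $c\geq1$, and put $W=\langle e_1,\dots,e_{n-c}\rangle$. Let $\varphi$ be a character of $R$ whose restriction to $R\cap U_n\cong W$ is $\psi\circ\lambda_0$, with $\lambda_0\ne0$. Extend $\lambda_0$ by zero on the other basis vectors. Put $R'=R\cap G_{n-1}$, and let $R''$ be the stabilizer of $\lambda_0$ in $R'$. Then
$$(\Omega_n)_{R,\varphi}\cong\Omega[\lambda_0]_{R'',\varphi}.\tag{5}$$

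To prove (5), note that the $U_n$-module $(\Omega_n)_{R\cap U_n,\varphi}$ is supported on $\lambda_0+W^\perp\subset(F^{n-1})^*$, with stalks $\Omega[\lambda]$. The group $R'$ is transitive on this set. Indeed, if $w\in W$ and $\lambda_0(w)=1$, then $\lambda_0\circ t(w,\mu)=\lambda_0+\mu$ for $\mu\in W^\perp$. By (F2), the module is $\mathrm{ind}_{R''}^{R'}\Omega[\lambda_0]$. Now (F1) gives (5).

A diagonal element of $G_{n-1}$ fixing $\varphi$ and $\lambda_0$ preserves this construction, except that it rescales the invariant measure on $R''\backslash R'$. So (5) is equivariant for its lifts, up to a positive scalar.

**Lemma 5.1.** *Let $R$ be the unipotent radical attached to a block decomposition $F^n=V_1\oplus V_2\oplus V_3$. For linear maps $Y:V_1\to V_2$ and $X:V_2\to V_3$, put*
$$\varphi(u)=\psi(\operatorname{tr}Yu_{12}+\operatorname{tr}Xu_{23}).$$
*If $XY\ne0$, then $(\Omega_n)_{R,\varphi}=0$.*

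*Proof.* After conjugating by the Levi subgroup, we may assume $e_n^*XY\ne0$. Apply (5) with $\lambda_0=e_n^*X\in V_2^*$. For $v\in V_1$, the element $t(v,\lambda_0)$ lies in $R''$, and it acts trivially on $\Omega[\lambda_0]$ by (∗). But $\varphi(t(v,\lambda_0))=\psi(e_n^*XYv)$ is not identically 1. ∎

Let $E_j^\psi$ be the coinvariants of $\Omega_{2j}$ for the character $\psi\circ\operatorname{tr}$ of $N_{(j,j)}$. Put $G_j^\Delta=\{\mathrm{diag}(g,g):g\in G_j\}$.

**Lemma 5.2.** *The space $E_j^\psi$ has dimension $d^j$, and $G_j^\Delta$ acts trivially on $E_j^\psi\otimes E_j^{\psi^{-1}}$.*

*Proof.* We may assume $j\ge1$. Apply (5) with $\lambda_0=e_j^*$. The group $R''$ consists of the elements of $N_{(j,j)}$ whose upper right block has zero last row and column.

Conjugate by the permutation that moves $e_j$ to $e_{2j-1}$ and shifts $e_{j+1},\dots,e_{2j-1}$ down by one. This turns $R''$ into $N_{(j-1,j-1)}$, with the character $\psi\circ\operatorname{tr}$. Lemma 3.2 now gives
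$$E_j^\psi\cong(E_{j-1}^\psi)^{\oplus d}.\tag{6}$$
This proves the dimension formula.

Since $\Omega_{2j}=\theta_{2j}^{\oplus d^j}$, the corresponding coinvariants of $\theta_{2j}$ form a line. Hence $G_j^\Delta$ acts on $E_j^\psi\otimes E_j^{\psi^{-1}}$ by a character $\kappa_j(\det g)$.

Let $j=1$, and let $\tilde z$ lift $zI_2$. Then $\tilde z^2$ is $(z,z)$ times the standard lift of $z^2I_2$. So $\tilde z$ acts on $E_1^\psi$ by a scalar $\gamma$ with $\gamma^2=(z,z)=(-1,z)$. A lift of $\mathrm{diag}(-1,1)$ exchanges $\psi$ and $\psi^{-1}$, and its commutator with $\tilde z$ is $(-1,z)$. So $\tilde z$ acts on $E_1^{\psi^{-1}}$ by $(-1,z)\gamma$. Thus $\kappa_1=1$.

For $j\ge2$, take $g=\mathrm{diag}(x,1,\dots,1)$. Up to a positive scalar, (6) intertwines a lift of $\mathrm{diag}(g,g)$ with a lift of the analogous element of $G_{2j-2}$. The same lifts occur for $\psi$ and $\psi^{-1}$. By induction, $\kappa_j$ is positive. Square scalars act trivially, so $\kappa_j^{2j}=1$. Hence $\kappa_j=1$. ∎

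**Proposition 5.3.** *Let $n=k+l$. Then $r_{(k,l)}\Theta_n$ has a filtration with pieces*
$$\Gamma_j=i_{M_{(k-j,j,j,l-j)}}^{M_{(k,l)}}\big(\Theta_{k-j}\boxtimes C_c^\infty(G_j)\boxtimes\Theta_{l-j}\big)^{\oplus d^{2j}},\qquad0\le j\le\min(k,l).$$
*Here $C_c^\infty(G_j)$ is the regular representation of $G_j\times G_j$. The piece $\Gamma_0$ is a quotient, and $\Gamma_{\min(k,l)}$ is a subrepresentation.*

*Proof.* In this proof write $M=M_{(k,l)}$ and $N=N_{(k,l)}$. Since $N$ is abelian, it acts on $(\Omega_n\otimes\Omega_n)_N$ through the first factor. This makes that space a representation of $M\ltimes N$, with stalks
$$(\Omega_n)_{N,\varphi}\otimes(\Omega_n)_{N,\varphi^{-1}}.$$
We apply (F2).

The $M$-orbits of characters are indexed by rank. Use blocks of sizes $(k-j,j,j,l-j)$, and take $\varphi_j(u)=\psi(\operatorname{tr}u_{23})$ as the character of rank $j$. Its stabilizer is
$$H_j=(G_{k-j}\times G_j^\Delta\times G_{l-j})\ltimes(N_{12}\times N_{34}),$$
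where $N_{12}$ and $N_{34}$ are the indicated unipotent blocks.

Apply Lemma 5.1 to the compositions $(k-j,j,l)$ and $(k,j,l-j)$. In the first case $X$ is injective, and in the second $Y$ is surjective. So all coinvariants of $(\Omega_n)_{N,\varphi_j}$ for nontrivial characters of $N_{12}$ or $N_{34}$ vanish. By (F2), both groups act trivially.

Put $\beta=(k-j,2j,l-j)$. Lemma 3.1 now gives
$$(\Omega_n)_{N,\varphi_j}\cong\delta_\beta^{1/4}\,\Omega_{k-j}\otimes E_j^\psi\otimes\Omega_{l-j},$$
with the action inherited from $\Omega_\beta$. The stalk at $\varphi_j$ is therefore
$$\delta_\beta^{1/2}\,\Theta_{k-j}\otimes E\otimes\Theta_{l-j},\qquad E=E_j^\psi\otimes E_j^{\psi^{-1}}.$$

Apart from the factor $\delta_\beta^{1/2}$, the action is as follows.

- The group $G_{k-j}$ acts on the first factor only.
- The group $G_j^\Delta$ acts trivially. This follows from Lemma 5.2 and the fact that its elements have square determinant.
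- An element $g\in G_{l-j}$ acts by $K_{\det g}\otimes\Theta_{l-j}(g)$. Here $K_x$ acts by $J_x\otimes J_x$ on both $\Theta_{k-j}$ and $E$.

The operators $K_x$ commute with $G_{k-j}$, because the two signs from (2) cancel. Decompose $\Theta_{k-j}\otimes E$ into eigenspaces for $K$, and use $\eta\Theta_{l-j}\cong\Theta_{l-j}$ on each. This identifies the stalk with
$$\delta_\beta^{1/2}(\Theta_{k-j}\boxtimes\mathbf 1\boxtimes\Theta_{l-j})^{\oplus d^{2j}}.$$

Finally, induce in stages through the parabolic subgroup $Q_{(k-j,j)}\times Q_{(j,l-j)}$ of $M$. The product of its modulus with $\delta_{(k,l)}$ is $\delta_{(k-j,j,j,l-j)}$, which equals $\delta_\beta$ on $H_j$. So normalizing $r$ and $i$ cancels the factor $\delta_\beta^{1/2}$. Since $\mathrm{ind}_{G_j^\Delta}^{G_j\times G_j}\mathbf 1=C_c^\infty(G_j)$, we obtain $\Gamma_j$. ∎

**Corollary 5.4.** *Let $\sigma$ and $\tau$ be finite-length representations of $G_k$ and $G_l$. For each $j$, filter $r_{(k-j,j)}\sigma$ by pieces $\sigma_1\boxtimes\sigma_2$ and $r_{(j,l-j)}\tau$ by pieces $\tau_1\boxtimes\tau_2$. Then*
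$$m(\sigma)m(\tau)\ \le\ m(\sigma\times\tau)\ \le\ \sum m(\sigma_1)\,\dim\mathrm{Hom}_{G_j}(\tau_1,\sigma_2^\vee)\,m(\tau_2),\tag{7}$$
*where the sum runs over all $j$ and all pairs of pieces.*

*Proof.* By (F1),
$$C_n(\sigma\times\tau)\cong\big((\sigma\boxtimes\tau)\otimes r_{(k,l)}\Theta_n\big)_{M_{(k,l)}}.$$
The quotient $\Gamma_0$ gives the lower bound. For the upper bound, apply (F1) to each $\Gamma_j$. A pair of pieces contributes at most the dimension of
$$\big(C_{k-j}(\sigma_1)\otimes(\sigma_2\otimes\tau_1)_{G_j}\otimes C_{l-j}(\tau_2)\big)^{\oplus d^{2j}}.$$
The powers of $d$ cancel, since $(k-j)+2j+(l-j)=n$. ∎

## 6. Proof of Theorem A

Every irreducible representation is a quotient of a standard module. By (3), Theorem A therefore follows from the next proposition.

**Proposition 6.1.** *For every multisegment $\mathfrak m$ we have $m(S(\mathfrak m))\le1$. If $S(\mathfrak m)$ is distinguished, then $\mathfrak m$ is paired.*

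*Proof.* We induct on the degree $n$, the case $n=0$ being trivial. Assume that $S=S(\mathfrak m)$ is distinguished. We use two observations.

**(a)** The multiset of intervals of a paired multisegment is stable under $[x,y]\mapsto[-y,-x]$. This holds because distinguished segments are unitary.

**(b)** Suppose a product of segments, in any order, has degree less than $n$ and is distinguished. Then the exponents of its cuspidal support are symmetric about 0. Indeed, some irreducible subquotient is distinguished. Its standard module is then distinguished, so its multisegment is paired by induction.

Let $b$ be the largest upper end in $\mathfrak m$, and choose an interval $[a,b]$ that occurs in $\mathfrak m$. Write $S=\sigma\times\tau$, where:

- $\sigma$ is the product of **all** segments with interval $[a,b]$;
- $\tau$ is the product of the other segments, with upper ends non-increasing.

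We apply (7) using the filtrations by cuts from (F4).

**Case I: $\tau$ is the empty product.** The central character forces $a=-b$. So $m(S)\le1$ by Corollary 4.2.

If $S$ is a single segment, then $\mathfrak m$ is paired by definition. Otherwise write $S=\Delta\times S'$, and consider a nonzero term of (7) for this product. A proper top part of a unitary segment has positive midpoint. So $\Delta$ is not properly cut, and there are two possibilities.

- If $\sigma_1=\Delta$, then $\Delta$ and $S'$ are distinguished.
- If $\sigma_2=\Delta$, then $\tau_1$ maps onto $\Delta^\vee$ and has unitary central character. So no segment of $S'$ is properly cut. Then $\tau_1$ is irreducible and is the single segment $\Delta^\vee$. The product $\tau_2$ of the remaining segments is distinguished.

In both cases, $\mathfrak m$ is paired by induction.

**Case II: $\tau$ is not empty.** Consider a nonzero term of (7) for $\sigma\times\tau$. Thus $\sigma_1$ and $\tau_2$ are distinguished, and $\mathrm{Hom}(\tau_1,\sigma_2^\vee)\ne0$. We show that these conditions determine all the cuts.

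*Step 1: matching the middle factors.* The segments of $\sigma_2$ have common lower end $a$, so $\sigma_2^\vee$ is irreducible. Taking nonempty top parts preserves upper ends, so $\tau_1$ is a standard module. By the Langlands classification, the nonempty top parts of $\tau$ are exactly the duals of the nonempty bottom parts of $\sigma$, counted with multiplicity. In particular,
$$\dim\mathrm{Hom}(\tau_1,\sigma_2^\vee)=1.$$

*Step 2: no segment of $\sigma$ is properly cut.* The segments of $\sigma_1$ have common upper end $b$, so $\sigma_1$ is a standard module. It is distinguished and has degree less than $n$. By induction and (a), each of its segments has interval $[-b,b]$.

If a segment of $\sigma$ were properly cut, we would therefore have $a<-b$. The dual of its bottom part would have upper end $-a>b$. By Step 1, this would be the upper end of a segment of $\tau$, contradicting the choice of $b$.

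*Step 3: no segment of $\tau$ is properly cut.* By Steps 1 and 2, every nonempty top part of $\tau$ has interval $[-b,-a]$. If one came from a proper cut, the exponent $-b-1$ would occur in $\tau_2$. By (b), the exponent $b+1$ would occur as well. This again contradicts the choice of $b$.

*Step 4: the case $a=-b$.* A segment of $\tau_1$ would be a whole segment of $\tau$ with interval $[-b,-a]=[a,b]$. There is none, by the definition of $\sigma$. So only the term $j=0$ survives, and
$$m(S)\le m(\sigma)m(\tau).$$
Both assertions follow by induction.

*Step 5: the case $a\ne-b$.* By Step 2, $\sigma_1$ is empty and $\sigma_2=\sigma$. By Step 3, $\tau_2$ is a subproduct of $\tau$, hence a standard module. Its multisegment is paired by induction. It has no segment with interval $[a,b]$, so by (a) it has none with interval $[-b,-a]$.

Therefore $\tau_1$ consists of **all** segments of $\tau$ with interval $[-b,-a]$, and $\tau_2$ consists of the others. This determines the cuts. So only one term of (7) is nonzero, and
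$$m(S)\le m(\tau_2)\le1.$$
The segments of $\tau_1$ are the duals of those of $\sigma$, so $\mathfrak m$ is paired. ∎

## 7. Proof of Theorem B

The next lemma extends the fact that $\sigma\times\sigma^\vee$ is distinguished [Kap2].

**Lemma 7.1.** *If $\sigma$ is irreducible and $\tau$ is distinguished of finite length, then $\sigma\times\tau\times\sigma^\vee$ is distinguished.*

*Proof.* Let $\sigma$ have degree $k$. Put $\sigma_s=\nu^s\sigma$, $W=\sigma_s\boxtimes(\sigma_s)^\vee$ and $M=M_{(k,k)}$. The subrepresentation $\Gamma_k$ of $r_{(k,k)}\Theta_{2k}$ is a sum of copies of $C_c^\infty(G_k)$. It therefore has a nonzero map to $W^\vee$.

For $j<k$, write $\Gamma_j=i_L^M(Y_j)$ as in Proposition 5.3. Duality and Frobenius reciprocity give
$$\mathrm{Ext}^1_M(\Gamma_j,W^\vee)\cong\mathrm{Ext}^1_M(W,\Gamma_j^\vee)\cong\mathrm{Ext}^1_L(r(W),Y_j^\vee).$$
Let $\varpi$ be a uniformizer. The central element $\varpi^2I_{k-j}$ in the first block of $L$ acts trivially on $Y_j$. For all but finitely many $q^{-s}$, it has no eigenvalue 1 on the finite-length module $r(W)$. For these $s$ the Ext groups vanish, so the map extends to $r_{(k,k)}\Theta_{2k}$. Hence $\sigma_s\times(\sigma_s)^\vee$ is distinguished.

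By (7), $\sigma_s\times(\sigma_s)^\vee\times\tau$ is distinguished for these $s$. For generic $s$, the standard intertwining operator gives an isomorphism
$$(\sigma_s)^\vee\times\tau\cong\tau\times(\sigma_s)^\vee.$$
So $\sigma_s\times\tau\times(\sigma_s)^\vee$ is distinguished for infinitely many values of $q^{-s}$. By Corollary 4.3, it is distinguished at $s=0$. ∎

Suppose $\mathfrak m$ is paired. Ordering the segments by midpoints gives
$$S(\mathfrak m)=\Delta_1\times\dots\times\Delta_t\times\tau\times\Delta_t^\vee\times\dots\times\Delta_1^\vee,$$
where $\tau$ is a possibly empty product of distinguished segments. By (7), $\tau$ is distinguished. Repeated use of Lemma 7.1 shows that $S(\mathfrak m)$ is distinguished. Together with Proposition 6.1 and (3), this proves the first part of Theorem B.

Now let $\operatorname{char}F=0$. A segment $\Delta$ is distinguished if and only if it is unitary and $L(s,\Delta,\mathrm{Sym}^2)$ has a pole at $s=0$ [Kap2, Theorem 1.1; Ya]. This $L$-factor equals that of the Langlands parameter [He]. So $\Delta$ is distinguished exactly when its parameter is orthogonal.

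We also use the following elementary criterion.

> **(∗∗)** A semisimple parameter is orthogonal if and only if every irreducible constituent has the same multiplicity as its dual, and every symplectic irreducible constituent has even multiplicity.

It follows that $\mathfrak m$ is paired if and only if it is orthogonal.

Finally, if $\pi$ is an irreducible quotient of $\theta\otimes\theta'$, then $\pi^\vee$ and its standard module are distinguished. So the parameter of $\pi$ is orthogonal. ∎

## 8. Proof of Theorem C

**Necessity.** We induct on the degree. Let $\pi$ be as in (1), of positive degree, and let $h$ be the order of its highest nonzero derivative.

By Bernstein [Be, §7], all central exponents of $\nu^{1/2}\pi^{(k)}$ are strictly positive for $1\le k<h$. By [Ze, Ta], the shifted highest derivative is
$$\pi^-:=\nu^{1/2}\pi^{(h)}=\prod_{k\ge2}\ \prod_{\Delta\in\mathfrak m_k}u(\Delta,k-1).$$
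Thus (4) gives $m(\pi)\le m(\pi^-)$. If $\pi$ is distinguished, induction shows that $\mathfrak m_k$ is orthogonal for all $k\ge2$.

Let $\phi_k$ be the parameter of $\mathfrak m_k$. The parameter of $\pi$ is
$$\bigoplus_{k\ge1}\phi_k\otimes\big(|\cdot|^{(k-1)/2}\oplus\dots\oplus|\cdot|^{(1-k)/2}\big).$$
It is orthogonal by Theorem B, and the summands with $k\ge2$ are orthogonal. By (∗∗), $\phi_1$ is orthogonal too.

**Sufficiency.** Suppose every $\mathfrak m_k$ is orthogonal. Then $\pi$ is a product of pairs $u(\Delta,k)\times u(\Delta,k)^\vee$ and of factors $u(\Delta,k)$ with $\Delta$ orthogonal. By Lemma 7.1 and (7), it suffices to show that each factor of the second kind is distinguished.

Write $\Delta=\mathrm{St}_\ell(\rho)$, with parameter $\phi_\rho\otimes S_\ell$, where $S_\ell$ is the $\ell$-dimensional irreducible representation of $SL_2(\mathbb C)$. Put $\Delta_i=\nu^{(k+1)/2-i}\Delta$. The standard module $S=\Delta_1\times\dots\times\Delta_k$ is distinguished by Theorem B.

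By Lapid and Mínguez [LM, Theorem 1], the kernel of $S\to u(\Delta,k)$ is a sum of standard modules $K_1,\dots,K_{k-1}$. Here $K_i$ is obtained by replacing $\Delta_i$ and $\Delta_{i+1}$ with their union and intersection.

The union is $\nu^{k/2-i}\mathrm{St}_{\ell+1}(\rho)$, and it is the only segment of length $\ell+1$ in $K_i$. If $i\ne k/2$, it is not self-dual. If $i=k/2$, it is symplectic, because $S_\ell$ and $S_{\ell+1}$ have opposite signs. By (∗∗) and Theorem B, no $K_i$ is distinguished.

Hence a nonzero invariant form on $S\otimes\Theta_n$, where $n$ is the degree of $S$, vanishes on every $K_i\otimes\Theta_n$. It therefore descends to $u(\Delta,k)\otimes\Theta_n$. ∎

**Remark.** An orthogonal Langlands parameter is not sufficient for an irreducible representation to be distinguished. If $\Delta$ is symplectic, then $u(\Delta,2)$ has an orthogonal parameter, but Theorem C shows that it is not distinguished.
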